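# Strict Griffiths inequalities for spin glasses on the Nishimori line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive lower bounds are obtained for the derivative in the second Griffiths inequality on the Nishimori line. For Gaussian randomness, the responses of any correlation function to two interactions on a common short loop are shown to be comparable, uniformly in the volume. A similar comparison is proved for $\pm J$ bonds in three elementary cells. In the Gaussian model it follows that the multicritical temperature of a 2-connected periodic lattice drops strictly when any periodic set of bonds is removed. For both distributions, the known inequalities between the hexagonal, square and triangular lattices, and between hypercubic lattices of different dimensions, are shown to be strict.

## 1. Introduction

In an Ising ferromagnet, the second Griffiths inequality [1] shows that extra bonds cannot lower the critical temperature. To show that they raise it, one needs lower bounds on the derivatives of correlations that survive the thermodynamic limit. Such bounds were found by Aizenman and Grimmett [2], and for Potts models by Bezuidenhout, Grimmett and Kesten [3]. Their proofs use graphical representations with positive weights and depend on the couplings being ferromagnetic.

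For spin glasses, monotonicity is available on the Nishimori line (NL) [4]. Morita, Nishimori and Contucci [5] proved for Gaussian randomness that

$$\frac{d}{dx_B}[\langle S_C\rangle]=2x_B\big[(\langle S_BS_C\rangle-\langle S_B\rangle\langle S_C\rangle)^2\big]\ge 0, \tag{1}$$

where $x_B$ is the strength of the interaction $B$ along the NL. For the multicritical temperatures of the hexagonal, square and triangular lattices they deduced

$$T_c^{\rm HEX}\le T_c^{\rm SQ}\le T_c^{\rm TR}. \tag{2}$$

Kitatani had earlier compared lattices in the $\pm J$ model [6], and later extended the inequality in (1) to a class of distributions that includes $\pm J$ [7]. None of these results excludes equality in (2). Duality arguments predict distinct values [8], but they are not rigorous, and we know of no proof of strictness. The obstacle is that truncated correlations have no fixed sign in a frustrated system, so contributions from different paths can cancel.

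In this paper we replace the zero on the right of (1) by a positive bound. The first bound is explicit and holds for arbitrary multi-spin Gaussian interactions. From it we show that the derivative with respect to one interaction is at least a constant times the derivative with respect to any other on a common short loop. A separate argument gives a comparison of this kind for $\pm J$ bonds.

We then obtain strict inequalities between multicritical points. The scheme of comparing derivatives by a local modification, and then integrating, is due to Menshikov [9] and Aizenman and Grimmett [2]. Our contribution is the comparison itself in the presence of frustration.

Section 2 states and proves the inequalities, and section 3 derives their consequences. Three elementary calculations are collected in the appendix.

## 2. Inequalities

Let $\Omega$ be a finite set of sites with spins $S_i=\pm1$, and write $S_A=\prod_{i\in A}S_i$. The Boltzmann weight is $e^{U}$ with

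$$U=\sum_A K_AS_A ,$$

where $A$ runs over a finite family of non-empty subsets of $\Omega$, called interactions. A subset may occur more than once, so fixed boundary conditions are included. The couplings $K_A=\beta_AJ_A$ are independent. On the NL their laws are determined by strengths $x_A\ge0$:

- in the Gaussian model, $K_A=x_A^2+x_AZ_A$ with $Z_A$ standard normal;
- in the $\pm J$ model, $K_A=\pm x_A$ with probabilities $e^{\pm x_A}/(2\cosh x_A)$.

Thermal and disorder averages are denoted by $\langle\cdot\rangle$ and $[\cdot]$. We put $\langle f;g\rangle=\langle fg\rangle-\langle f\rangle\langle g\rangle$ and

$$I_C(B)=[\langle S_B;S_C\rangle^2].$$

The Gaussian derivative (1) equals $2x_BI_C(B)$. For the $\pm J$ model, equations (44)–(47) of [7] give

$$\frac{d}{dx_B}[\langle S_C\rangle]=2\theta(1-\theta^2)\left[\frac{\langle S_B;S_C\rangle_0^2}{(1-\theta^2\langle S_B\rangle_0^2)^2}\right],$$

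where $\theta=\tanh x_B$ and $\langle\cdot\rangle_0$ is the state with $K_B=0$. Moreover $\langle S_B;S_C\rangle=(1-\theta^2)\langle S_B;S_C\rangle_0/(1\pm\theta\langle S_B\rangle_0)^2$ for $K_B=\pm x_B$. In both models, therefore,

$$a\,I_C(B)\le \frac{d}{dx_B}[\langle S_C\rangle]\le a^{-1}I_C(B)\qquad(0<x_-\le x_B\le x_+), \tag{3}$$

with $a>0$ depending only on $x_\pm$. We prove three lower bounds on $I_C(B)$.

**First inequality.** In the Gaussian model, for all subsets $B,C$ and every interaction $D$,

$$I_C(B)\ \ge\ \left(\frac{2x_D^2}{5+40x_D^2}\right)^{2}\big[\langle S_B;S_D\rangle^2\langle S_D;S_C\rangle^2\big]. \tag{4}$$

Call a non-empty family of interactions a *loop* if the product of its $S_A$ is identically one and no smaller non-empty subfamily has this property. For pair interactions, loops are the cycles of the graph.

**Second inequality.** In the Gaussian model, let $B$ and $D$ be distinct members of a loop. Suppose that at most $N$ interactions contain a site of the loop, and that all of these have $x_A\le x_+$. Suppose also that the members of the loop other than $B$ have $x_A\ge x_->0$. Then for every $C$,

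$$I_C(B)\ \ge\ c\,I_C(D), \tag{5}$$

where $c>0$ depends only on $N$, $x_-$ and $x_+$.

For the $\pm J$ model we use three *cells* made of pair interactions:

- (a) a triangle with sides $B,D_1,D_2$;
- (b) a plaquette (a cycle of length four) with opposite sides $B,B'$ and remaining sides $D_1,D_2$;
- (c) two plaquettes on six sites, with sides $B,D_1,D_2,D_3$ and $B',D_3,D_4,D_5$.

**Third inequality.** In the $\pm J$ model, suppose that at most $N$ interactions contain a site of the cell, all with $x_A\le x_+$, and that the bonds of the cell have $x_A\ge x_->0$. There are $c,\eta>0$, depending only on $N$ and $x_\pm$, such that if the strengths of the $D_i$ differ by at most $\eta$, then for every $C$ and $i$,

$$I_C(B)+I_C(B')\ \ge\ c\,I_C(D_i). \tag{6}$$

The term with $B'$ is omitted for cell (a).

The constants in (4)–(6) do not depend on the volume, on $C$ or on the rest of the system.

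*Proof of (4).* Assume $t=x_D^2>0$ and fix all couplings except $K=K_D$. Then $M=\langle S_D\rangle=\tanh(K+h)$ for some real $h$, so $M'=1-M^2$, where a prime denotes $d/dK$.

The Gibbs states conditioned on $S_D=\pm1$ do not depend on $K$. Let $a_B$ and $a_C$ be half the differences between the two conditional means of $S_B$ and of $S_C$. Conditioning on $S_D$ gives

$$u:=\langle S_B;S_C\rangle=\alpha_0+\alpha_1M+a_Ba_C(1-M^2),$$

$$W:=\langle S_B;S_D\rangle\langle S_D;S_C\rangle=a_Ba_C(1-M^2)^2,$$

with $\alpha_0,\alpha_1$ independent of $K$. The operator $f\mapsto f''+2Mf'$ annihilates $1$ and $M$, and maps $M^2$ to $2(1-M^2)^2$. Hence

$$u''+2Mu'=-2W. \tag{7}$$

This identity prevents $u$ from being small for all $K$ unless $W$ is small. In the appendix we deduce from it that the Gaussian average $\mathbb E$ over $K$ satisfies

$$\mathbb E\,u^2\ge\left(\frac{2t}{5+40t}\right)^2\mathbb E\,W^2 . \tag{8}$$

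Averaging over the other couplings gives (4).

*Proof of (5).* We find an event on which $\langle S_B;S_D\rangle$ is bounded below, and then show that this event carries a fixed fraction of $I_C(D)$.

Write the loop as $\{B,D,A_1,\dots,A_k\}$. By minimality, the indicator vectors of $D,A_1,\dots,A_k$ are linearly independent modulo 2. Any one of $S_D,S_{A_1},\dots,S_{A_k}$ can therefore be reversed, without changing the others, by flipping a suitable set of sites of the loop.

Put $q=\exp(2N(x_+^2+x_+))$ and define $R>0$ by $8Nq^2e^{-2x_-R}=1$. Let $\mathcal E$ be the event that $Z_{A_i}\in[R,R+1]$ for all $i$, and that $Z_A\in[0,1]$ for every other interaction containing a site of the loop.

On $\mathcal E$, the flip that reverses $S_D$ changes the Boltzmann weight by a factor between $1/q$ and $q$. Thus

$$\langle S_D;S_D\rangle\ge \frac{4q}{(1+q)^2}\ge\frac1q .$$

The flip that reverses $S_{A_i}$ shows that $S_{A_i}=-1$ has Gibbs probability at most $qe^{-2x_-R}$. Since $S_B=S_D\prod_iS_{A_i}$, the probability that $S_B\ne S_D$ is at most $Nqe^{-2x_-R}$. It follows that on $\mathcal E$,

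$$\langle S_B;S_D\rangle\ge\frac1q-4Nqe^{-2x_-R}=\frac1{2q}. \tag{9}$$

Next regard $F=\langle S_D;S_C\rangle$ as a function of one variable $Z_A$, with $x_A\le x_+$ and the other variables fixed. The appendix shows that for every unit interval $\Delta\subset[0,R+1]$,

$$\mathbb E\big(F^2\,\mathbf 1_{Z_A\in\Delta}\big)\ge c_1\,\mathbb E\,F^2, \tag{10}$$

where $c_1\in(0,1)$ depends only on $R$ and $x_+$. Applying (10) in turn to the at most $N$ variables that define $\mathcal E$ gives $[F^2\mathbf 1_{\mathcal E}]\ge c_1^NI_C(D)$. Together with (4) and (9), this proves (5) with

$$c=\left(\frac{2x_-^2}{5+40x_-^2}\right)^2\frac{c_1^N}{4q^2}.$$

The same argument identifies the case of equality in (1). For non-empty $B$ and $C$, adjoin copies of both as interactions of strength zero. Then $I_C(B)>0$ if and only if these two copies lie on a loop whose other members have positive strength.

Indeed, if such a loop exists, (9) with $D=C$ holds on an event of positive probability. For the converse, discard all other interactions of strength zero. Lying on a common loop partitions the interactions into classes that span independent subspaces modulo 2; these are the components of a binary matroid [10]. The variables $S_A$ of different classes are independent under the uniform measure, and $e^U$ factorizes over the classes. So $\langle S_B;S_C\rangle=0$ when $B$ and $C$ are in different classes.

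*Proof of (6).* Identity (7) cannot be used here, because $K_D$ takes only two values. Fix the couplings outside the cell, and let $\xi=(S_A)_{A\in{\rm cell}}$.

Let $w$ be the Gibbs distribution of $\xi$ when the couplings of the cell are set to zero, and let $g(\xi)$ be the conditional mean of $S_C$ given $\xi$. The function $g$ does not depend on the couplings of the cell. There are at most 32 possible values of $\xi$, and any two are related by flipping sites of the cell. Hence $w\ge e^{-2Nx_+}/32$ on all of them.

If the couplings of the cell have signs $y=(y_A)$, the distribution of $\xi$ is the *tilt* $w_y\propto w\exp(\sum_Ay_Ax_A\xi_A)$. For each bond $A$ of the cell, $\langle S_A;S_C\rangle={\rm Cov}_{w_y}(\xi_A,g)$. Consider

$$\Phi=\sum_y\Big({\rm Cov}_{w_y}(\xi_B,g)^2+{\rm Cov}_{w_y}(\xi_{B'},g)^2\Big). \tag{11}$$

We prove in the appendix that, when the $D_i$ have equal strengths, $\Phi=0$ forces $g$ to be constant.

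Now $\Phi$ is continuous in $(w,x,g)$, quadratic in $g$, and unchanged when a constant is added to $g$. With the normalization $\min g=0$, $\max g=1$, the triple $(w,x,g)$ ranges over a compact set. Hence there are $c_2,\eta>0$ such that

$$\Phi\ge c_2(\max g-\min g)^2$$

whenever the strengths of the $D_i$ differ by at most $\eta$. Each $y$ has probability at least $(1+e^{2x_+})^{-7}$, and $|\langle S_{D_i};S_C\rangle|\le\max g-\min g$. Averaging over all couplings gives (6).

## 3. Discussion of physical consequences

Let $\mathcal L$ be an infinite lattice whose interactions have bounded size, with each site in a bounded number of them. Mark some of the interactions. Give the marked ones strength $z$ and the others strength $x$.

We write $m_C(x,z)$ for the thermodynamic limit of $[\langle S_C\rangle]$, under either free or fixed (all spins up) boundary conditions. Both limits exist by monotonicity [5, 7]: deleting an interaction lowers every correlation, and fixing a spin up raises it.

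We assume that the following holds for some finite $\ell$.

- *Gaussian model.* Each unmarked interaction lies on a loop of at most $\ell$ members, at least one of them marked.
- *$\pm J$ model.* Each bond is reached from the marked bonds in at most $\ell$ steps. A step reaches the bonds $D_i$ of a cell, provided that they are unmarked and that its bonds $B,B'$ have already been reached.

Then for any $0<x_-<x_+$ there is $c>0$ such that

$$m_C(x,z+\delta)\ \ge\ m_C(x+c\delta,z) \tag{12}$$

for all finite $C$ and $\delta\ge0$ with $x,z,z+\delta\in[x_-,x_+]$. Thus strengthening the marked interactions, however sparse they are, is at least as effective as a definite strengthening of all the others.

To prove (12), take a finite $\Omega\supset C$, and let $\mathcal D$ be the set of unmarked interactions that meet $\Omega$. Choose a finite $\Omega^+\supset\Omega$ containing the loops, or chains of cells, that connect the members of $\mathcal D$ to marked interactions. For $0\le\lambda\le1$, assign strengths in $\Omega^+$ as follows:

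- $z+\lambda\delta$ to the marked interactions;
- $x+(1-\lambda)c\delta$ to those in $\mathcal D$;
- $x$ to the rest in the free case, and $x+c\delta$ to the rest in the fixed case.

For small $c$, all strengths lie in $[x_-,x_++1]$ and the unmarked ones differ by at most $\eta$. Each marked interaction is connected in the above way to a bounded number of members of $\mathcal D$. So (3), with (5) or repeated use of (6), gives

$$\sum_{B\ {\rm marked}}\frac{d}{dx_B}[\langle S_C\rangle]\ \ge\ c_0\sum_{D\in\mathcal D}\frac{d}{dx_D}[\langle S_C\rangle],$$

with $c_0>0$ independent of $\Omega$, $C$ and $\lambda$. If also $c\le c_0$, then $[\langle S_C\rangle]$ is non-decreasing in $\lambda$.

In the free case we delete, at $\lambda=0$, the interactions not contained in $\Omega$. In the fixed case we fix, at $\lambda=1$, the spins of $\Omega^+\setminus\Omega$. This gives

$$[\langle S_C\rangle]^{\rm free}_{\Omega}(x+c\delta,z)\le[\langle S_C\rangle]^{\rm free}_{\Omega^+}(x,z+\delta),$$

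$$[\langle S_C\rangle]^{\rm fix}_{\Omega^+}(x+c\delta,z)\le[\langle S_C\rangle]^{\rm fix}_{\Omega}(x,z+\delta).$$

Letting $\Omega\nearrow\mathcal L$ proves (12).

We now turn to multicritical points. Following [5], we use this name for the point of the NL where magnetization appears. Let $x_c(\mathcal L)$ be the infimum of the $x$ for which $m^{\rm fix}_{\{i\}}(x,x)>0$ at some site $i$, and put $T_c=1/x_c$.

Let $\mathcal L_0$ be the lattice with the marked interactions deleted, and suppose $0<x_c(\mathcal L)<\infty$. For $x_c(\mathcal L)/2\le x<x_c(\mathcal L)$, inequality (12) with $z=\delta=x/2$ gives

$$0=m^{\rm fix}_{\{i\}}(x,x)\ge m^{\rm fix}_{\{i\}}(x+cx/2,\,x/2)\ge m^{\rm fix}_{\{i\}}(x+cx/2,\,0)$$

at every site. Letting $x$ increase to $x_c(\mathcal L)$, we conclude that

$$T_c(\mathcal L_0)\le\frac{T_c(\mathcal L)}{1+c/2}<T_c(\mathcal L). \tag{13}$$

The condition $0<x_c<\infty$ holds on every graph of bounded degree that contains the square lattice. For positivity, $[\langle S_i\rangle]^{\rm fix}$ is at most the probability that $i$ is joined to the boundary in bond percolation with parameter $[\tanh^2K]$ [11], and this parameter tends to zero with $x$. For finiteness, the Gibbs probability of a contour $\gamma$ on the square lattice is at most $\min(1,e^{-2\sum_\gamma K})\le e^{-\sum_\gamma K}$. The average of this bound is $e^{-x^2|\gamma|/2}$ or $(\cosh x)^{-|\gamma|}$, so the Peierls argument applies for large $x$.

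In the Gaussian model, (13) covers every 2-connected periodic graph with $0<x_c<\infty$ and every non-empty periodic marked set. Here periodic means invariant under one group of automorphisms with finitely many orbits of bonds. Indeed, any two bonds of a 2-connected graph lie on a common cycle, and periodicity bounds the lengths needed. Some assumption of this kind is necessary, since dangling bonds do not affect $T_c$.

For the standard lattices the $\pm J$ hypothesis holds as well.

- *Triangular lattice.* Mark the bonds of one direction and use cell (a). The unmarked bonds form the square lattice.
- *Square lattice.* Mark the bond from $(i,j)$ to $(i,j+1)$ when $i+j$ is odd. The unmarked bonds form the hexagonal lattice. Each plaquette has exactly one marked side, so each unmarked bond is the bond $D_3$ of a cell (c).
- *$\mathbb Z^{d+1}$.* Mark the bonds along the last axis and use cell (b). The unmarked bonds form disjoint copies of $\mathbb Z^d$.
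- *The slab $\mathbb Z^2\times\{1,\dots,n+1\}$.* Mark the bonds between the top two layers. Cells (b) reach the bonds within those layers, and cells (c) then descend one layer per step.

Write $T_c^{(n)}$ for the multicritical temperature of the slab with $n$ layers, and SC for the simple cubic lattice. For both Gaussian and $\pm J$ randomness we have proved

$$T_c^{\rm HEX}<T_c^{\rm SQ}<T_c^{\rm TR},\qquad T_c(\mathbb Z^d)<T_c(\mathbb Z^{d+1})\quad(d\ge2), \tag{14}$$

$$T_c^{\rm SQ}=T_c^{(1)}<T_c^{(2)}<T_c^{(3)}<\cdots<T_c^{\rm SC}. \tag{15}$$

Since (12) holds for all $C$ with a single constant, the same proof applies to other thresholds that are positive and finite. Examples are the onset of long-range order with free boundaries and the divergence of $\sum_j[\langle S_iS_j\rangle]$.

The constants obtained here are too small to give useful numerical gaps. It remains open whether (5) extends to arbitrary loops in the $\pm J$ model, and our results say nothing about the phase boundary away from the NL.

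## Appendix

**Derivation of (8).** We may assume $a_Ba_C\neq0$. Let $\gamma$ be the density of $K$, which has mean and variance $t$. Let $\nu$ be the probability measure with density proportional to $\gamma W^2$, that is, to $\gamma(1-M^2)^4$. The negative logarithmic derivative of this density is

$$\psi=\frac{K-t}{t}+8M,\qquad\text{and}\qquad 0<\psi'\le\Lambda:=8+\frac1t .$$

We have $(\gamma W)'=-(\psi-4M)\gamma W$. Multiplying (7) by $\gamma W$ and integrating by parts gives

$$-2\,\mathbb E\,W^2=\mathbb E(uWH),\qquad H=\psi^2-\psi'-6M\psi+6M^2+2 .$$

Integration by parts under $\nu$ reads $\nu(\psi f)=\nu(f')$. It yields $\nu(\psi^2)\le\Lambda$ and $\nu(\psi^4)=3\nu(\psi^2\psi')$, and hence

$$\nu\big((\psi^2-\psi')^2\big)=\nu(\psi^2\psi')+\nu(\psi'^2)\le2\Lambda^2 .$$

Since $\Lambda\ge8$, we obtain $\nu(H^2)^{1/2}\le\sqrt2\,\Lambda+6\sqrt\Lambda+8\le5\Lambda$. The Cauchy–Schwarz inequality now gives $2\,\mathbb EW^2\le5\Lambda(\mathbb Eu^2)^{1/2}(\mathbb EW^2)^{1/2}$, which is (8).

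**Derivation of (10).** Write $Z=Z_A$ and $x=x_A$. For $x=0$ the function $F$ is constant and the claim is clear. Otherwise put $s=(e^{2xZ}-1)/(2x)$. Splitting the thermal sums according to $S_A$ shows that

$$F=\frac{Q(s)}{(1-p+pe^{2xZ})^2},$$

where $0<p<1$ and $Q$ is a polynomial of degree at most two. The denominator lies between $e^{-4x_+|Z|}$ and $e^{4x_+|Z|}$, and $|s|\le|Z|e^{2x_+|Z|}$.

The image $s(\Delta)$ is an interval of length at least one inside $[0,(R+1)e^{2x_+(R+1)}]$. By the equivalence of norms on quadratic polynomials,

$$Q(s)^2\le c_3(1+s^2)^2\int_{s(\Delta)}Q^2\qquad\text{for all real }s.$$

On $\Delta$, the denominator of $F$, the Jacobian $ds/dZ$ and the normal density are bounded above and below. So the last integral is at most $c_4\,\mathbb E(F^2\mathbf 1_\Delta)$. Here $c_3$ and $c_4$ depend only on $R$ and $x_+$. Consequently

$$\mathbb EF^2\le c_3c_4\,\mathbb E\big((1+s^2)^2e^{8x_+|Z|}\big)\,\mathbb E(F^2\mathbf 1_\Delta).$$

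The first expectation on the right is bounded in terms of $x_+$ alone, which proves (10).

**Vanishing of (11).** Let the $D_i$ have common strength $x>0$, and write $\xi_i,y_i$ for $\xi_{D_i},y_{D_i}$. We first establish two facts about a strictly positive measure on $\{\pm1\}^k$ and its tilts by $\exp(x\sum y_i\xi_i)$. Call a function $f$ *balanced* if, under every tilt, its conditional means given $\prod\xi_i=+1$ and given $\prod\xi_i=-1$ are equal. Denote their common value by $G(y)$.

*Fact 1. For $k=2$, a balanced function is constant.*

Put $d=f(+,+)-f(-,-)$ and $d'=f(+,-)-f(-,+)$. Raising $y_1$ changes the two conditional means by positive multiples of $d$ and $d'$. Raising $y_2$ changes them by positive multiples of $d$ and $-d'$. Thus $d=d'=0$, and equality of the means makes $f$ constant.

*Fact 2. For $k=3$, the function $G$ determines a balanced $f$. If $f$ is not constant, $G$ also determines the two conditional laws given $\xi_1\xi_2\xi_3$.*

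Let $e_1,\dots,e_4$ be the points with product $+1$. Let $u_i$ and $v_i$ be the untilted conditional probabilities of $e_i$ and $-e_i$, and let $\bar u,\bar v$ be the corresponding conditional means of $f$. With $\rho=e^{4x}$,

$$G(e_i)=\frac{\bar u+(\rho-1)u_if(e_i)}{1+(\rho-1)u_i},\qquad G(-e_i)=\frac{\rho\bar u-(\rho-1)u_if(e_i)}{\rho-(\rho-1)u_i}. \tag{A.1}$$

The same formulae hold with $u$ replaced by $v$ and $e_i$ by $-e_i$. Put $d_i=G(e_i)-G(-e_i)$. Eliminating $f$ gives

$$\begin{aligned}(\rho-1)u_id_i+G(e_i)+\rho G(-e_i)&=(1+\rho)\bar u,\\ -(\rho-1)v_id_i+G(-e_i)+\rho G(e_i)&=(1+\rho)\bar v,\end{aligned} \tag{A.2}$$

and subtracting these gives

$$(\rho-1)(u_i+v_i-1)\,d_i=(1+\rho)(\bar u-\bar v). \tag{A.3}$$

Suppose first that $\bar u=\bar v$. The four positive numbers $u_i+v_i$ sum to 2, so at most one of them equals 1, and at least three of the $d_i$ vanish. For these indices, (A.2) and (A.1) give $f(\pm e_i)=\bar u$. The definition of the means gives the same for the fourth index. Thus $f$ and $G$ are the same constant.

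Suppose next that $\bar u\ne\bar v$. Then (A.3) shows that every $d_i\neq0$, so $G$ is not constant. It also shows that $\sum_i1/d_i\ne0$, since $\sum_i(u_i+v_i-1)=-2$. Dividing (A.2) by $d_i$ and summing over $i$ therefore determines $\bar u$ and $\bar v$ from $G$. Then (A.2) determines $u$ and $v$, and (A.1) determines $f$. This proves Fact 2.

Now assume $\Phi=0$. The mean of $g$ under $w_y$ is then unchanged when $y_B$ or $y_{B'}$ is reversed, so it is a function $G$ of the $y_i$ alone. The $2\times2$ matrix $(e^{y_Bx_B\xi_B})$ is invertible, and so is the one for $B'$. Hence the conditional mean of $g$ given $(\xi_B,\xi_{B'})$ equals $G$ for every value of the conditioning variables.

For cell (a), Fact 1 shows that $g$ is constant. For cell (b), Fact 1 at fixed $\xi_B$ shows that $g$ depends only on $\xi_B$. Both of its values then equal $G$.

For cell (c), the variables $\xi_1,\dots,\xi_5$ are free, with $\xi_B=\xi_1\xi_2\xi_3$ and $\xi_{B'}=\xi_3\xi_4\xi_5$. Fix $y_4,y_5$ and tilt $w$ by these two signs. For each sign of $\xi_{B'}$, let $\mu_\pm$ be the conditional law of $(\xi_1,\xi_2,\xi_3)$. Let $g_\pm$ be the conditional mean of $g$ given these three variables and $\xi_{B'}=\pm1$.

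The functions $g_\pm$ are balanced for $\mu_\pm$ with the same $G$, so $g_+=g_-$ by Fact 2. This holds for all $y_4,y_5$. Fact 1, applied at fixed $(\xi_1,\xi_2,\xi_3)$, then shows that $g$ does not depend on $\xi_4,\xi_5$. By symmetry it does not depend on $\xi_1,\xi_2$ either, so $g=g(\xi_3)$.

Suppose that $g$ is not constant. By Fact 2, $\mu_+$ and $\mu_-$ have the same conditional laws given $\xi_B$. The conditional odds of $\xi_{B'}=+1$ are therefore equal at the points $(\xi_1,\xi_2,\xi_3)=(+,+,+)$ and $(+,-,-)$. Let $O_1(y_4,y_5)$ and $O_2(y_4,y_5)$ be the conditional odds of $\xi_4\xi_5=+1$ at these two points. Since $\xi_3$ differs between them, $O_1O_2=1$ for all $y_4,y_5$.

On the other hand, $(\alpha e^{2x}+\beta e^{-2x})(\alpha e^{-2x}+\beta e^{2x})>(\alpha+\beta)^2$ for $\alpha,\beta>0$. Applying this to the numerator and the denominator of the odds gives

$$O_j(+,+)\,O_j(-,-)>O_j(+,-)\,O_j(-,+)\qquad(j=1,2).$$

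Multiplying the two inequalities yields $1>1$. Hence $g$ is constant.

## References

[1] Griffiths R B 1967 *J. Math. Phys.* **8** 478, 484

[2] Aizenman M and Grimmett G R 1991 *J. Stat. Phys.* **63** 817

[3] Bezuidenhout C E, Grimmett G R and Kesten H 1993 *Commun. Math. Phys.* **158** 1

[4] Nishimori H 1981 *Prog. Theor. Phys.* **66** 1169

[5] Morita S, Nishimori H and Contucci P 2004 *J. Phys. A: Math. Gen.* **37** L203

[6] Kitatani H 1994 *J. Phys. Soc. Japan* **63** 2070

[7] Kitatani H 2008 Griffiths inequalities for Ising spin glasses on the Nishimori line, arXiv:0811.0423

[8] Ohzeki M 2008 Locations of multicritical points for spin glasses on regular lattices, arXiv:0811.0464

[9] Menshikov M V 1987 *Theory Probab. Appl.* **32** 544

[10] Oxley J 2011 *Matroid Theory* 2nd edn (Oxford: Oxford University Press) ch 4

[11] Abbe E and Boix E 2018 An information-percolation bound for spin synchronization on general graphs, arXiv:1806.03227; see also Polyanskiy Y and Wu Y 2018 arXiv:1806.04195
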